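\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\sL}{\mathcal L}
\newcommand{\B}{\mathsf B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-symmetric L\'evy-type processes in random media]
{Stochastic homogenization of non-symmetric L\'evy-type processes with non-zero velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider jump processes on $\Z^d$ generated by
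$$\sL f(x)=\sum_{z\neq0}(f(x+z)-f(x))\,k(x,z)\,\Pi(z),$$
where the functions $k(x,\cdot)$ are i.i.d.\ in $x$ and lie between two positive constants. The medium need not be reversible, balanced or divergence free, and the disorder may be arbitrarily strong. The model case is $\Pi(z)=|z|^{-d-\alpha}$, with any $\alpha>1$ if $d\ge3$ and $\alpha\in(1,2)$ if $d=2$; singular jump measures are allowed if $d\ge3$. We prove that the process always has a deterministic velocity $v$, and that $v\ne0$ alone implies homogenization in almost every medium. The limit is a stable process for $\alpha<2$, a Brownian motion under a logarithmically corrected scaling for $\alpha=2$, and a non-degenerate Brownian motion under diffusive scaling for $\alpha>2$. The condition $v\neq0$ is equivalent to a finite-time criterion. It is open, and it can be achieved in every medium by adding deterministic jump rates of arbitrarily small first moment.

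\medskip
\noindent\textbf{Keywords:} homogenization; L\'evy-type process; random walk in random environment; OSSS inequality.

\noindent\textbf{MSC 2020:} 60K37; 60F17; 60G51; 60J76.
\end{abstract}

\maketitle

\section{Introduction}

Chen, Chen, Kumagai and Wang \cite{CCKW} extended the classical homogenization theorems \cite{BLP,Bh} for periodic diffusions to processes with a periodic jump kernel $k(x,z)\Pi(dz)$ and a periodic drift. They assume neither symmetry nor a centering condition. If $\Pi$ has tail index $\alpha>1$, the process moves with a velocity $v$. Its fluctuations around $vt$ are stable for $\alpha<2$, Gaussian with a logarithmic correction for $\alpha=2$, and diffusive for $\alpha>2$. The proof uses an exponentially mixing invariant measure on the torus and a bounded corrector.

We prove that the same three regimes occur in random media, where neither of these objects is available in advance. Let $d\ge2$, let $\Pi$ be a finite measure on $\Z^d\setminus\{0\}$, and let $X=(X_t)_{t\ge0}$ be the Markov process started at $0$ with generator
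\begin{equation}\label{e:L}
\sL f(x)=\sum_{z\ne0}(f(x+z)-f(x))\,k(x,z)\,\Pi(z).
\end{equation}
On the lattice the drift is contained in the non-symmetric part of the rates. We have three standing assumptions.

\begin{itemize}\itshape
\item[\bf(A1)] The functions $k(x,\cdot)$, $x\in\Z^d$, are i.i.d., and $\kappa\le k\le\kappa^{-1}$ for some $\kappa\in(0,1]$.
\item[\bf(A2)] $\Pi(e)>0$ whenever $|e|=1$, and $\sum_z|z|^p\Pi(z)<\infty$ for some $p\in(1,2]$.
\item[\bf(A3)] There are distinct points $z_1,z_2,\dots$ and constants $c>0$, $M\ge1$ with $\Pi(z_j)\ge cj^{-M}$. If $d=2$, we require the stronger bound $\Pi(z)\ge c|z|^{-2-\alpha}$ for some $\alpha\in(1,2)$.
\end{itemize}

The constant $\kappa$ is arbitrary, and so is the law of $k(0,\cdot)$. For $d\ge3$, polynomially rare jumps along one half-line are enough for {\bf(A3)}.

Earlier homogenization theorems for heavy-tailed jumps in random media rely on special structure. The kernel is symmetric in \cite{CCKW2,KPZ} and balanced in \cite{CCKW3}, and the drift is divergence free in \cite{CWY}. Without such structure, Comets and Popov \cite{CP} proved a law of large numbers in one-dimensional ergodic media under a strong uniform transience hypothesis, and asked for weaker conditions when the jumps have only polynomial tails.

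Much more is known for bounded jumps. The renewal structure of \cite{SZ,Ze} and the ballisticity conditions of \cite{Ka,Sz,BDR} lead to annealed limit theorems, and quenched ones follow from moment bounds on regeneration times \cite{BZ,RS,Sc}. For uniformly elliptic nearest-neighbour walks, the recent preprints \cite{OA1,OA2} give the directional zero--one law and show that directional transience implies ballisticity, and Sznitman's condition (T) is deduced in \cite{RRSW}. These results do not apply to \eqref{e:L}, and we do not use them. For $\Pi(z)=|z|^{-d-\alpha}$ a single backward jump already violates (T), and for $\alpha\le2$ the steps have no second moment.

Our contributions are as follows.
\begin{itemize}
\item[(i)] Under {\bf(A1)}--{\bf(A3)}, $X_t/t$ converges almost surely to a deterministic vector $v$ (Theorem \ref{t:lln}).
\item[(ii)] If $v\neq0$, homogenization holds in almost every medium. No rate of transience and no moment of a regeneration time is assumed. Under super-diffusive normalizations, $X$ inherits the L\'evy limits of the process with an averaged jump measure $\bar k\Pi$ (Theorem \ref{t:jump}). If $\Pi$ has a second moment, the limit is a non-degenerate Brownian motion (Theorem \ref{t:diff}).
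\item[(iii)] The condition $v\ne0$ can be verified in finite time and is open in the law of the medium (Theorem \ref{t:crit}). Every medium has an arbitrarily small deterministic perturbation that satisfies it (Theorem \ref{t:dense}).
\end{itemize}

The next example is the random counterpart of the cases $\alpha>1$ of \cite[Example 1.1]{CCKW}. Processes are always viewed in the Skorohod space with the $J_1$ topology.

\begin{example}\label{ex}
Let $\Pi(z)=|z|^{-d-\alpha}$, where $d\ge3$ and $\alpha>1$, or $d=2$ and $1<\alpha<2$. Assume {\bf(A1)}. Then $X_t/t\to v$ almost surely for a deterministic $v$.

Suppose that $v\ne0$. If $\alpha\le2$, suppose also that $k(0,z)-k_\infty(z/|z|)\to0$ almost surely as $|z|\to\infty$, for a random continuous function $k_\infty$ on the sphere. There is a probability measure $\mu$, equivalent to the law of $k(0,\cdot)$, such that the following holds in almost every medium, with $\bar k_\infty=\int k_\infty\,d\mu$.
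\begin{itemize}
\item[(i)] If $\alpha<2$, then $n^{-1/\alpha}(X_{nt}-ntv)$ converges weakly to the centered $\alpha$-stable process with L\'evy measure $\bar k_\infty(z/|z|)|z|^{-d-\alpha}dz$.
\item[(ii)] If $\alpha=2$, then $(n\log n)^{-1/2}(X_{nt}-ntv)$ converges weakly to Brownian motion with covariance $\frac12\int_{\mathbb S^{d-1}}\theta\otimes\theta\,\bar k_\infty(\theta)\,d\theta$.
\item[(iii)] If $\alpha>2$, then $n^{-1/2}(X_{nt}-ntv)$ converges weakly to Brownian motion with a deterministic positive definite covariance.
\end{itemize}
\end{example}

The difficulty is that positive speed is a qualitative, averaged statement, while homogenization needs estimates from all starting points in a large region of a fixed medium. We pass from one to the other in three steps. First, if the walk moves ballistically with positive probability, its averaged Green function in a half-space lies in $\ell^q$ for some $q<3$. Second, one long jump makes the $\ell^3$ norm of this function polynomially small. Third, a small $\ell^3$ norm forces quenched expectations to concentrate with stretched exponential tails. For the last step we regard the walk as an algorithm that reads the medium, and combine the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS} with an energy estimate valid for every Markov chain.

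Section \ref{s:pre} contains the concentration inequality, and Section \ref{s:half} the half-space estimates. The law of large numbers is proved in Section \ref{s:lln}, and homogenization in Sections \ref{s:jump} and \ref{s:diff}. Section \ref{s:vel} treats the condition $v\ne0$. Section \ref{s:ex} returns to the examples and lists the cases that we do not cover.

\section{Preliminaries}\label{s:pre}

\subsection{The skeleton chain}
After a linear time change we may assume $\kappa^{-1}\sum_z\Pi(z)\le1/2$. Put $\omega_x(z)=k(x,z)\Pi(z)$ for $z\ne0$, and choose $\omega_x(0)$ so that $\omega_x$ is a probability. We call $\omega_x$ the \emph{row} at $x$. With $K=2\kappa^{-2}$, any two possible rows satisfy
\begin{equation}\label{e:K}
\omega_x'\le K\omega_x .
\end{equation}
We have $X_t=Z_{\mathcal N_t}$, where $Z$ is the discrete-time chain with these rows and $\mathcal N$ is an independent Poisson process of rate one.

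The law of $\omega$ is $\Pp$, and $\tau_x$ is the shift of the medium. The quenched law with initial distribution $\nu$ is $P^\omega_\nu$, and the annealed law is $P_\nu=\Pp\otimes P_\nu^\omega$. We omit $\nu$ when the walk starts at $0$. Set
$$\Delta_k=Z_{k+1}-Z_k,\qquad b(\omega_x)=\sum_zz\,\omega_x(z),\qquad S_n(\phi)=\sum_{k<n}\phi(\omega_{Z_k},\Delta_k),$$
and $\Lambda_r=1+\kappa^{-1}\sum_z|z|^r\Pi(z)$.

In Sections \ref{s:pre} and \ref{s:half}, constants depend only on $d,\kappa,p$, the constants in {\bf(A3)}, a lower bound for $\min_{|e|=1}\Pi(e)$ and an upper bound for $\Lambda_1$. \emph{They do not depend on $\Lambda_p$.} Later constants may depend on the whole model.

By Burkholder's inequality, a martingale with $M_0=0$ satisfies
\begin{equation}\label{e:mart}
E\max_{j\le n}|M_j|^p\le C\sum_{j\le n}E|M_j-M_{j-1}|^p .
\end{equation}
Subtracting conditional means, we obtain for every stopping time $\mathfrak t$
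\begin{equation}\label{e:V}
E^\omega\Big(\sum_{k<\mathfrak t}(1+|\Delta_k|)\Big)^p\le C\Lambda_p\,E^\omega\mathfrak t^p .
\end{equation}

Let $s=1$ if $d\ge3$ and $s=1/\alpha$ if $d=2$. Since $s>1/2$, we can fix
$$q\in(1+1/s,3),\qquad \vartheta=(1/q-1/3)/(4M).$$
For $N\ge1$ let $\nu_N$ be uniform on $\{z_1,\dots,z_R\}$, where $R=\lceil N^{1/(4M)}\rceil$. As $|z_j|\Pi(z_j)\le\Lambda_1$, its support lies in a ball of radius $CN^{1/4}$. Young's inequality gives
\begin{equation}\label{e:young}
\|\nu_N*g\|_3\le N^{-\vartheta}\|g\|_q .
\end{equation}
Every row dominates $cN^{-1/4}\nu_N$. We may therefore toss an independent coin with success probability $cN^{-1/4}$ at each step, and draw the step from $\nu_N$ on success and from the normalized remainder of the row otherwise. A step of the first kind is a \emph{refresh step at scale $N$}. If $\varrho$ is the number of steps up to and including the first refresh step, then
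\begin{equation}\label{e:wait}
E^\omega\sum_{k<\varrho}(1+|\Delta_k|)\le CN^{1/4}.
\end{equation}

\subsection{A concentration inequality}
Let $\lambda:\Z^d\to[\lambda_0,1]$ be deterministic, with $\lambda_0>0$. At each time $k\ge0$, before it moves, the walk is killed with probability $\lambda(Z_k)$. Let $\zeta$ be the first killing time; we let $Z$ continue afterwards. An \emph{observable} is a $[0,1]$-valued variable
$$h=a_0(Z_\zeta)+\operatorname{Re}\big(a_1(Z_\zeta)e^{iS_\zeta(\psi)}\big),$$
where $a_0,a_1,\psi$ are deterministic functions, $|a_0|,|a_1|\le1$, and $\psi$ is real with $\psi^2\le\lambda_0$.

\begin{proposition}\label{p:conc}
Let $\sigma$ be a stopping time of $Z$, and let $g(x)=E_\nu\#\{k<\sigma:Z_k=x\}$. If $\|g\|_3\le\gamma$ with $\gamma\in(0,1]$, then every observable satisfies
$$\Pp\Big(E^\omega_\nu h\le E_\nu[h;\zeta\le\sigma]-2\gamma^{1/4}\Big)\le\exp(-c\gamma^{-1/4}).$$
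\end{proposition}

We need two lemmas. Write $G^\omega(x)=E^\omega_\nu\#\{k\le\zeta:Z_k=x\}$, so that $\sum_xG^\omega(x)\lambda(x)=1$.

\begin{lemma}\label{l:infl}
If $\omega'$ differs from $\omega$ only at $x$, then $G^{\omega'}(x)\le KG^\omega(x)$. For every observable there are numbers $D_x(\omega)\ge0$ such that, for all such $\omega'$,
$$|E^{\omega'}_\nu h-E^\omega_\nu h|\le G^\omega(x)D_x(\omega),\qquad\text{and}\qquad\sum_xG^\omega(x)D_x(\omega)^2\le C.$$
\end{lemma}

\begin{proof}
The number $G^\omega(x)$ is the probability of reaching $x$ by time $\zeta$, which does not involve $\omega_x$, divided by
$$\lambda(x)+(1-\lambda(x))\sum_z\omega_x(z)P^\omega_{x+z}(Z_k\ne x\text{ for all }k\le\zeta).$$
The last probabilities do not involve $\omega_x$ either, so \eqref{e:K} gives the first claim.

For the second it suffices to treat $u(y)=E^\omega_y[a(Z_\zeta)e^{iS_\zeta(\psi)}]$ with $|a|\le1$. Let $\mathsf P$ be the transition operator, and put
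$$\mathsf Qu(y)=\sum_z\omega_y(z)e^{i\psi(\omega_y,z)}u(y+z),\qquad \Gamma=\mathsf P|u|^2-|\mathsf Qu|^2 .$$
Thus $\Gamma(y)$ is the variance of $e^{i\psi(\omega_y,z)}u(y+z)$ when $z$ has law $\omega_y$. We have $u=\lambda a+(1-\lambda)\mathsf Qu$. By convexity $|u|^2\le\lambda+(1-\lambda)|\mathsf Qu|^2$, that is,
$$(1-\lambda)\Gamma\le\lambda+(1-\lambda)\mathsf P|u|^2-|u|^2 .$$
Summing against $G^\omega=\nu+(G^\omega(1-\lambda))\mathsf P$ gives $\sum_xG^\omega(1-\lambda)\Gamma\le1$.

Let $u'$ and $\mathsf Q'$ correspond to $\omega'$. Then
$$u'-u=(1-\lambda)\mathsf Q'(u'-u)+(1-\lambda)(\mathsf Q'-\mathsf Q)u,$$
and the last term vanishes off $x$. Iteration yields
$$|\nu(u')-\nu(u)|\le G^{\omega'}(x)(1-\lambda(x))\,|(\mathsf Q'-\mathsf Q)u(x)|.$$
By \eqref{e:K} and the Cauchy--Schwarz inequality,
$$|(\mathsf Q'-\mathsf Q)u(x)|\le2\sqrt{\lambda_0}+\sum_z\omega'_x(z)\big|e^{i\psi(\omega_x,z)}u(x+z)-\mathsf Qu(x)\big|\le2\sqrt{\lambda_0}+\sqrt{K\Gamma(x)}.$$
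Since $\lambda_0\sum_xG^\omega(x)\le1$, we may take $D_x=K\big(2\sqrt{\lambda_0}+\sqrt{K(1-\lambda(x))\Gamma(x)}\big)$.
\end{proof}

The next lemma is the two-function inequality of \cite{OSSS}; we recall its proof. Let $\omega^x$ be $\omega$ with the row at $x$ resampled.

\begin{lemma}\label{l:osss}
Generate the walk and its killing from auxiliary variables independent of $\omega$. Let $f\in[0,1]$ be determined by these variables and the rows $\omega_{Z_k}$, $k<\zeta\wedge\sigma$. Then for bounded $\Phi$,
$$|\operatorname{Cov}_{P_\nu}(f,\Phi(\omega))|\le\sum_xg(x)\,\Ee|\Phi(\omega)-\Phi(\omega^x)|.$$
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_J$ be the distinct sites visited before $\zeta\wedge\sigma$, in order of appearance. Obtain $\omega^{(j)}$ from $\omega$ by replacing the rows at $x_1,\dots,x_j$ with those of one independent copy of $\omega$. Given the auxiliary variables and the rows read so far, the unread rows are i.i.d. Hence $\omega^{(J)}$ has law $\Pp$ and is independent of $f$. For the same reason, conditionally on $\{J\ge j,\,x_j=x\}$, the pair $(\omega^{(j-1)},\omega^{(j)})$ has the law of $(\omega,\omega^x)$. The covariance equals $E_\nu[f\sum_{j\le J}(\Phi(\omega^{(j-1)})-\Phi(\omega^{(j)}))]$, and $\sum_jP_\nu(J\ge j,\,x_j=x)\le g(x)$.
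\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:conc}$]
Put $\lambda_1=\gamma^{-3/2}g^2\le1$, and
$$\tilde h=h\prod_{k<\zeta}(1-\lambda_1(Z_k)),\qquad F(\omega)=E_\nu^\omega\tilde h\le E^\omega_\nu h.$$
Then $F$ is the quenched mean of an observable with killing function $\tilde\lambda=1-(1-\lambda)(1-\lambda_1)$ and payoffs $a_i\lambda/\tilde\lambda$. Let $G$ and $D_x$ be the corresponding quantities of Lemma \ref{l:infl}. Since $\tilde\lambda\ge\lambda_1$, we have $\sum_xg(x)^2G(x)\le\gamma^{3/2}$. Therefore, \emph{in every medium},
\begin{equation}\label{e:det}
\sum_xg(x)G(x)D_x\le C\gamma^{3/4}.
\end{equation}
Let $f=\tilde h\I_{\{\zeta\le\sigma\}}$ and $m=E_\nu f$. Then
$$m\ge E_\nu[h;\zeta\le\sigma]-\sum_xg(x)\lambda_1(x)\ge E_\nu[h;\zeta\le\sigma]-\gamma^{3/2}.$$
For $t\ge0$ put $\Phi=e^{t(m-F)}$. By exchangeability,
$$\Ee|\Phi(\omega)-\Phi(\omega^x)|=2\,\Ee(\Phi(\omega)-\Phi(\omega^x))^+\le2t\,\Ee[\Phi\, G(x)D_x].$$
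Using $f\le\tilde h$, Lemma \ref{l:osss} and \eqref{e:det}, we get
$$\frac d{dt}\Ee\Phi=\Ee[(m-F)\Phi]\le E_\nu[(m-f)\Phi]\le Ct\gamma^{3/4}\,\Ee\Phi .$$
Thus $\Ee\Phi\le\exp(Ct^2\gamma^{3/4})$, and Chernoff's bound gives $\Pp(F\le m-\gamma^{1/4})\le\exp(-c\gamma^{-1/4})$.
\end{proof}

\section{Estimates in a half-space}\label{s:half}

Fix $\ell\in\Z^d$ with $|\ell|=1$. We call $\ell\cdot x$ the \emph{level} of $x$, and put
$$Y_k=\ell\cdot Z_k,\qquad D=\inf\{k:Y_k<Y_0\},\qquad g_n(x)=\sum_{k\le n}P(Z_k=x,\,k<D).$$
A time $k$ is a \emph{record} if $Y_k>Y_j$ for all $j<k$. Given the path up to a record $k$, the rows at levels $\ge Y_k$ keep their product law and are independent of the other rows. So the walk after $k$, until it first goes below $Y_k$, is an independent copy of the annealed walk until $D$. We refer to this as \emph{freshness}. Consider the property
\begin{equation}
P(Y_k\ge\e k\text{ for all }k\le n)\ge\e.\tag*{$\B(n,\e)$}
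\end{equation}
The main result of this section carries it to much longer times.

\begin{proposition}\label{p:prop}
There are $c_0\in(0,1)$ and $n_0$ such that, if $n\ge n_0$, $n^{-c_0}\le\e\le1/(200\Lambda_p)$ and $\B(n,\e)$ holds, then
$$P(Y_k\ge\e^3k\text{ for all }n\le k\le n^6)\ge1-n^{-2c_0}.$$
\end{proposition}

We start with the Green function. The decomposition below is a finite-time form of the regeneration structure of \cite{SZ}.

\begin{lemma}\label{l:green}
If $\e\le1/(200\Lambda_p)$ and $\B(n,\e)$ holds, then $\|g_n\|_q\le C\e^{-C}$.
\end{lemma}

\begin{proof}
Consider finite paths from $0$ with non-negative levels, weighted by their annealed probabilities. A \emph{cut} of such a path of length $m$ is a time $k\in[1,m]$ with $Y_i<Y_k\le Y_j$ for all $i<k\le j\le m$. A path whose only cut is its final time is an \emph{irreducible bridge}. Splitting at the cuts gives a bijection between paths and finite sequences of irreducible bridges followed by one path without cuts, possibly of length zero. Steps in different pieces start from different sites, so weights multiply.

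Let $u(k)=P(k\text{ is a record},\,k<D)$. This is the total weight of the sequences of irreducible bridges with total length $k$. Let $\chi(k)$ be the total weight of paths of length $k$ without cuts. Then $P(k<D)=(u*\chi)(k)$. The running maximum of $Y$ grows only at records, so for $L>0$
$$\e^2n\le E[Y_n;D>n]\le L\sum_{k\le n}u(k)+n\Lambda_pL^{1-p}.$$
The choice $L^{p-1}=2\e^{-3}$ gives
\begin{equation}\label{e:u}
\sum_{k\le n}u(k)\ge c\e^Cn .
\end{equation}
Since $\sum_{k\le2n}(u*\chi)(k)\le2n+1$, it follows that $\sum_{k\le n}\chi(k)\le C\e^{-C}$.

The series $\sum_ku(k)t^k$ converges for $0<t<1$, so the irreducible bridges have total weight at most one. Let $\pi(x)$ be the weight of those ending at $x$, with any missing mass added at $\ell$. Then $\pi$ is a probability on the positive levels, and
$$\|g_n\|_q\le C\e^{-C}\|U\|_q,\qquad U=\sum_{i\ge0}\pi^{*i}.$$
Put $U_j=\sum_{j\le i<2j}\pi^{*i}$. We claim that $\|U_j\|_\infty\le Cj^{-s}$. As $\|U_j\|_1=j$, this gives $\|U_j\|_q^q\le Cj^{1-s(q-1)}$, and summing over dyadic $j$ yields $\|U\|_q\le C$.

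To prove the claim, note that a random walk with step law $\pi$ visits each level at most once. Given the levels of its steps, there is thus at most one time at which it can be at a given $x$.

Let $d\ge3$. For a unit lattice vector $e\perp\ell$, the path $0,e,e+\ell$ is an irreducible bridge. So $\pi$ is a mixture in which the uniform law on the points $\ell+e$ has weight at least $c$. Condition on everything except the vectors $e$ in the steps of this type among the first $j$. If there are $J$ such steps, the conditional probability of visiting $x$ during $[j,2j)$ is at most $C(1+J)^{-(d-1)/2}$. Its mean is at most $C/j$.

Let $d=2$. A single step to a positive level is an irreducible bridge. By {\bf(A3)}, $\pi$ is a mixture in which, for each $y\ge1$, the uniform law on $\{y\ell+ie:|i|\le y\}$ has weight $cy^{-1-\alpha}$. Let $y^*$ be the largest $y$ used in the first $j$ steps, or $0$ if there is none. Conditioning on everything except the transversal coordinate of one such step gives the bound $(1+y^*)^{-1}$. The event $y^*<y$ has probability at most $\exp(-cjy^{-\alpha})$, so the mean of this bound is at most $Cj^{-1/\alpha}$.
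\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:prop}$]
Throughout, $c_0$ is taken small enough and then $n_0$ large enough. Let $N=\lfloor n^{(p-1)/(2p)}\rfloor$ and $\nu=\nu_N$.

(1) Let $\lambda=1$ at levels below $-N^{1/2}$, and $\lambda=1/N$ elsewhere. Take $h=\I_{\{Y_\zeta\ge\e N/2\}}$ and $\sigma=D\wedge n$. By \eqref{e:young} and Lemma \ref{l:green}, Proposition \ref{p:conc} applies with $\gamma=N^{-\vartheta/2}$. Under $P_\nu$ we have $|Y_0|\le CN^{1/4}$. Given a path with $Y_k-Y_0\ge\e k$ for all $k\le n$, the event $N\le\zeta\le2N$ has probability at least $1/5$, and on it $h=1$ and $\zeta\le\sigma$. So $E_\nu[h;\zeta\le\sigma]\ge\e/5$. Proposition \ref{p:conc} and a union bound show that, with $\Pp$-probability at least $1-1/n$,
\begin{equation}\label{e:good}
E^{\tau_x\omega}_\nu h\ge\e/6\qquad\text{for all }|x|\le n^9 .
\end{equation}
Fix such a medium.

(2) Divide the path into consecutive \emph{trials}. A trial runs until the next refresh step at scale $N$. If that step is made from $x$, the trial then continues until killing by $\lambda(\cdot-x)$. Its duration $\mathfrak t\ge1$ satisfies $E^\omega\mathfrak t\le2N$ and $E^\omega\mathfrak t^2\le CN^2$. Let $V$ be the sum of $1+|\Delta_k|$ over the trial. Then $E^\omega V\le CN$, and $E^\omega V^p\le CN^p/\e$ by \eqref{e:V}.

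Suppose a trial starts in the ball of radius $n^8$. By \eqref{e:wait}, $|x|\le n^9$ with probability at least $1/2$. By \eqref{e:good}, the final level is then at least $\ell\cdot x+\e N/2$ with conditional probability at least $\e/6$. In all cases the final level is at least $\ell\cdot x-N^{1/2}$ minus the length of the longest step of the trial. The mean gain in level is therefore at least
$$\frac{\e^2N}{24}-CN^{1/4}-N^{1/2}-(2N\Lambda_p)^{1/p}\ge\frac{\e^2N}{48}\ge4\e^3N .$$
So $\hat Y_k=Y_k-2\e^3k$ has a non-negative mean increment over such a trial.

(3) By Markov's inequality, the first $2n^6$ trials all start in the ball of radius $n^8$, except with probability $C/n$. Let $(M_j)$ be the martingale part of $\hat Y$ observed at the ends of the trials. Off this exceptional event,
$$\min_{k\le t}\hat Y_k\ge-\max_{j\le t}|M_j|-\max_{j\le t}V_j\qquad\text{for }t\le2n^6 .$$
By \eqref{e:mart}, the right side is below $-\e^3t/2$ with probability at most $C\e^{-7}N^pt^{1-p}$. If it is not, then $Y_k\ge\e^3k$ for $t/2\le k\le t$. Summing over $t=2^in\le2n^6$ bounds the total probability of failure by $C/n+C\e^{-7}n^{-(p-1)/2}\le n^{-2c_0}$.
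\end{proof}

We can now state the finite-time condition on which the rest of the paper is based:
\begin{equation}
\B(n,n^{-c_0})\text{ holds for some }n\ge n_0\text{ with }n^{c_0}\ge200\Lambda_p.\tag*{$(\B_\ell)$}
\end{equation}

\begin{corollary}\label{c:B}
Assume $(\B_\ell)$. Then $\beta:=P(D=\infty)>0$, and $\|g_m\|_q\le m^{o(1)}$ as $m\to\infty$. For every $\delta>0$ and all large $m$,
\begin{equation}\label{e:fast}
P(Y_k<k^{1-\delta}\text{ for some }k\ge m)\le m^{-c_0/4}.
\end{equation}
\end{corollary}

\begin{proof}
With $n$ as in $(\B_\ell)$, put $m_i=n^{6^i}$ and $\e_i=n^{-c_03^i}=m_i^{-c_02^{-i}}$. We have $\sum_im_i^{-2c_0}\le\e_0/2$, and $\e_i\le\e_0/2$ for $i\ge1$. By induction, Proposition \ref{p:prop} gives $\B(m_i,\e_i)$ for every $i$, the event in question having probability at least $\e_0/2$. It also shows that $Y_k\ge\e_ik$ on $[m_i,m_{i+1}]$ except with probability $m_i^{-2c_0}$. Since $\e_{i+1}=m_i^{-o(1)}$, all the claims follow, using Lemma \ref{l:green} for the second.
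\end{proof}

\section{Averaging and the law of large numbers}\label{s:lln}

\begin{theorem}\label{t:lln}
There is a deterministic $v\in\R^d$ such that $X_t/t\to v$, $P$-almost surely. If $v\ne0$, there is a probability measure $\mu$ on rows, with density between $K^{-1}$ and $K$ with respect to the law of $\omega_0$, such that $n^{-1}S_n(\phi)\to\mu(\phi)$ almost surely for every bounded measurable function $\phi$ of the row. Moreover,
$$v=\sum_zz\,\bar k(z)\Pi(z),\qquad\text{where }\bar k(z)=\int k(0,z)\,d\mu .$$
\end{theorem}

This will follow from the next theorem, which replaces the mixing and corrector assumptions of \cite{CCKW}.

\begin{theorem}\label{t:add}
Assume $(\B_\ell)$. To each bounded measurable $\phi=\phi(\omega_0,z)$ corresponds a constant $\bar\phi$, linear in $\phi$, with the following properties.
\begin{itemize}
\item[(i)] For all $r\ge1$ and $\eta>0$,
$$\big\|\max_{k\le n}|S_k(\phi)-k\bar\phi|\big\|_{L^r(P)}\le C_{r,\eta}\|\phi\|_\infty\, n^{1/2+\eta}.$$
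\item[(ii)] Let $\phi$ be vector-valued. Then $A(\phi)=\lim_nn^{-1}E(S_n(\phi)-n\bar\phi)^{\otimes2}$ exists. For $\Pp$-almost every $\omega$, the process $n^{-1/2}(S_{\lfloor nt\rfloor}(\phi)-nt\bar\phi)$ converges weakly under $P^\omega$ to Brownian motion with covariance $A(\phi)$.
\end{itemize}
\end{theorem}

The first lemma plays the role of Zerner's argument \cite{Ze} for bounded steps.

\begin{lemma}\label{l:cone}
If $P(\limsup_nY_n/n>0)>0$, there is $\e>0$ such that $\B(n,\e)$ holds for all $n$. In particular $(\B_\ell)$ holds.
\end{lemma}

\begin{proof}
Suppose not. Then $P(Y_k\ge ak\text{ for all }k)=0$ for every $a>0$. By stationarity, the corresponding quenched probability vanishes from every starting point in almost every medium. Applying the Markov property at each possible time of the minimum of $Y_k-ak$, we get $P(\liminf_nY_n/n>0)=0$. Hence, for all $a,L>0$, the events
$$B_m=\{Y_j-Y_0\ge aj-L\text{ for all }j\le m\}$$
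satisfy $P(B_m)\to0$.

A path in $B_m$ makes at most $L/a+1$ of its first $m$ steps from below its initial level. By freshness and \eqref{e:K}, the conditional probability that a record is followed by a path in $B_m$ is thus at most $K^{L/a+1}P(B_m)$. Apply the strong law for bounded martingale differences on each residue class modulo $m$. It shows that almost surely, for all rational $a,L>0$,
\begin{equation}\label{e:dens}
\text{the upper density of records followed by $B_m$ tends to $0$ as $m\to\infty$.}
\end{equation}
The strong law for martingale differences bounded in $L^p$ also gives, almost surely,
\begin{equation}\label{e:ui}
\limsup_n\frac1n\sum_{k<n}|\Delta_k|\I_{\{|\Delta_k|>R\}}\le\Lambda_pR^{1-p}\qquad(R\in\mathbb N).
\end{equation}

Fix a path satisfying \eqref{e:dens} and \eqref{e:ui}, and a subsequence along which $Y_n/n$ has a positive limit. Put
$$y_k=Y_{k+1}-Y_k,\qquad w_k=\max_{j\le k}Y_j-Y_k,\qquad r_k=(y_k-w_k)^+ .$$
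Thus $r_k$ is the increment of the running maximum, and $w_{k+1}=w_k+r_k-y_k$. Regard $w_k$ as a point of the compact space $\{0,1,\dots,\infty\}$. By \eqref{e:ui}, the empirical measures of the shifts of $(y_k,w_k)_{k\ge0}$ converge along a further subsequence to a stationary law $Q$, under which $y_0$ is integrable and $r_0$ has positive mean. The recursion for $w$ passes to the limit.

Let $\bar y,\bar r$ be the ergodic averages under $Q$. The event $\{r_0>0,\bar r>0\}$ has positive probability. On it, $w_0$ is finite and $w_k=0$ infinitely often, so $\bar y=\bar r>0$. Hence for some rational $a,L>0$,
$$Q(r_0>0\text{ and }y_1+\dots+y_j\ge aj-L\text{ for all }j)>0 .$$
Restricting to $j\le m$ gives an open set. By the portmanteau theorem, the upper density in \eqref{e:dens} is bounded below uniformly in $m$. This is a contradiction.
\end{proof}

The second lemma says that the walk forgets the medium at a polynomial rate. Let $T$ be geometric on $\{1,2,\dots\}$ with mean $n$, independent of $(\omega,Z)$.

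\begin{lemma}\label{l:forget}
Assume $(\B_\ell)$. There is $\delta\in(0,1/4]$ such that, if $\psi$ is real with $|\psi|\le n^{-1/2}$, then $\Psi(\omega)=E^\omega e^{iS_T(\psi)}$ satisfies
$$\|\Psi-\Ee\Psi\|_{L^r(\Pp)}\le C_r\,n^{-2\delta}\qquad\text{for all }r\ge1 .$$
\end{lemma}

\begin{proof}
(1) Say that a record $k$ is \emph{undone} when the walk first goes below $Y_k$ after time $k$. Let $\sigma_j$ be the first time $\ge j$ by which all records in $[0,j]$ are undone. We claim that
\begin{equation}\label{e:sig}
P(\sigma_j<\infty)\le Cj^{-c}.
\end{equation}
Choose $\eta>0$ with $p(1-4\eta)>1$, and let $m=\lfloor j^\eta\rfloor$. By \eqref{e:fast} and {\bf(A2)}, except with probability $Cj^{-c}$ we have $Y_j\ge j^{1-\eta}$ and $\max_{k<j}|\Delta_k|\le j^{1-4\eta}$. There are then at least $m^2$ records in $[0,j]$.

Let $k_i$ be the $(im)$th record; it is almost surely finite, and $k_{i+1}\ge k_i+m$. By freshness, $k_i$ is not undone within $m$ steps with conditional probability at least $\beta$. The probability that this fails for all $i\le m$ is at most $(1-\beta)^m$. The probability that the first $k_i$ to survive $m$ steps is undone later is at most $\beta^{-1}P(m<D<\infty)\le Cm^{-c}$, by \eqref{e:fast}. This proves \eqref{e:sig}.

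(2) Take $j=\lfloor n^{\vartheta/4}\rfloor$ and $\sigma=\sigma_j\wedge n^2$. At each time in $[j,\sigma)$, some record in $[0,j]$ is not yet undone. By freshness,
$$E\,\#\{k<\sigma:Z_k=x\}\le2\sum_{k\le j}E\,g_{n^2}(x-Z_k).$$
By Corollary \ref{c:B}, the $\ell^q$ norm of this function is at most $n^{\vartheta/2}$ for large $n$. By \eqref{e:young}, Proposition \ref{p:conc} applies with $\nu=\nu_n$, $\lambda\equiv1/n$ and $\gamma=n^{-\vartheta/2}$. Also $P_\nu(\zeta>\sigma)\le Cn^{-c}$ by \eqref{e:sig}. Use the four observables $\frac12(1+\operatorname{Re}(\iota e^{iS_\zeta(\psi)}))$ with $\iota\in\{\pm1,\pm i\}$. For $F(\omega)=E^\omega_\nu e^{iS_\zeta(\psi)}$ we obtain
\begin{equation}\label{e:F}
\Pp(|F-\Ee F|>Cn^{-c})\le Ce^{-n^c}.
\end{equation}

(3) Use refresh steps at scale $n$. Given $T\ge\varrho$, the variable $T-\varrho$ has the law of $\zeta$. By the Markov property and \eqref{e:wait},
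$$\big|\Psi(\omega)-E^\omega F(\tau_{Z_{\varrho-1}}\omega)\big|\le(n^{-1/2}+2n^{-1})E\varrho\le Cn^{-1/4},$$
and $P^\omega(|Z_{\varrho-1}|>n)\le Cn^{-3/4}$. By \eqref{e:F} and a union bound over $|x|\le n$, we have $|\Psi-\Ee F|\le Cn^{-c}$ outside a set of stretched exponentially small probability. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:add}$]
We combine Lemma \ref{l:forget} with a martingale approximation by blocks, in the spirit of \cite{MW}, and lower the fluctuation exponent step by step. Let $\phi$ be real with $|\phi|\le1$. Write $A\prec a$ if $\|A\|_{L^r(P)}\le C_{r,\eta}n^\eta a$ for all $r\ge1$ and $\eta>0$, uniformly in $\phi$, in $n$ and in any other indices. This relation is preserved by maxima over polynomially many variables.

(1) It is also preserved by restarting the walk. Let $A$ be a functional of the medium and the walk, possibly with independent auxiliary variables. Let $A^{(t)}$ be the same functional of the medium and the walk seen from time $t$, where $t$ is independent of everything else. Put $H=E^\omega|A|^r$. For $\eta\in(0,1)$ and $r'>d/\eta$ we have $H(\tau_x\omega)\le(1+|x|)^\eta H^*$, where
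$$H^*=\Big(\sum_x(1+|x|)^{-\eta r'}H(\tau_x\omega)^{r'}\Big)^{1/r'},\qquad \Ee H^*\le C\|A\|_{rr'}^r .$$
Since $E^\omega|Z_t|\le\Lambda_1Et$, the Markov property gives
\begin{equation}\label{e:shift}
\|A^{(t)}\|_r\le C(1+Et)^\eta\|A\|_{rr'} .
\end{equation}

(2) Suppose that $S_n(\phi)-nm\prec n^\gamma$ for some $\gamma\in[1/2,1]$ and $m=m(\phi)\in[-1,1]$. This is true with $\gamma=1$ and $m=0$. Put $\bar S_k=S_k(\phi)-km$ and $W=\bar S_T$. Then $\max_{k\le T}|\bar S_k|\prec n^\gamma$. Apply Lemma \ref{l:forget} to $\psi=\theta(\phi-m)$ with $\theta=\frac12n^{-\gamma-\delta/2}$. Taylor's formula gives
$$|\theta E^\omega W-\operatorname{Im}\Psi|\le\theta^3E^\omega|W|^3,\qquad \big|\tfrac12\theta^2E^\omega W^2-1+\operatorname{Re}\Psi\big|\le\theta^4E^\omega W^4,$$
and therefore
\begin{equation}\label{e:mom}
E^\omega W-EW\prec n^{\gamma-\delta},\qquad E^\omega W^2-EW^2\prec n^{2\gamma-\delta}.
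\end{equation}
Let $m_n=n^{-1}ES_T(\phi)\in[-1,1]$, so that $EW=n(m_n-m)$.

Let $0=t_0<t_1<\cdots$ have i.i.d.\ increments distributed as $T$ and independent of $(\omega,Z)$. Put $W_i=\bar S_{t_i}-\bar S_{t_{i-1}}$. Let $(M_j)$ be the quenched martingale obtained from $\sum_{i\le j}W_i$ by subtracting the conditional mean of each $W_i$ given the past at $t_{i-1}$. For indices bounded by a power of $n$, \eqref{e:shift} and \eqref{e:mom} show that these conditional means differ from $EW$ by terms $\prec n^{\gamma-\delta}$. By \eqref{e:shift}, the oscillation of $\bar S$ within a block is $\prec n^\gamma$. By Burkholder's inequality, $M_j-M_i\prec|j-i|^{1/2}n^\gamma$.

Let $n\le N\le n^2$ and $L=N/n$. The number of $t_i$ in $[1,k]$ is binomial with mean $k/n$. For all $k\le N$ it is within $n^\eta\sqrt L$ of its mean, except with probability smaller than every power of $n$. Together these facts give
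\begin{equation}\label{e:block}
\max_{k\le N}\big|S_k(\phi)-km_n-M_{\lfloor k/n\rfloor}\big|\prec L^{1/4}n^\gamma+Ln^{\gamma-\delta},\qquad M_{\lfloor L\rfloor}\prec L^{1/2}n^\gamma .
\end{equation}

(3) Use \eqref{e:block} with $N=n^2$, once with block length $n$ and once with block length $n'\in[n,2n]$. It yields $m_n-m_{n'}\prec n^{\gamma-1-\delta}$. So $\bar\phi=\lim_nm_n$ exists, is linear in $\phi$, and satisfies
\begin{equation}\label{e:mean}
m_n-\bar\phi\prec n^{\gamma-1-\delta}.
\end{equation}
Hence $m_n$ can be replaced by $\bar\phi$ in \eqref{e:block}. Now take $n=\lceil N^{1/(1+2\delta)}\rceil$. We find that the hypothesis of (2) holds with $m=\bar\phi$ and with $\gamma$ replaced by $(\gamma+\delta)/(1+2\delta)$. This map divides $\gamma-1/2$ by $1+2\delta$. Iterating it proves (i).

(4) From now on $\gamma=1/2$ and $m=\bar\phi$. Let $N\asymp n^{1+\delta}$ and $s_n=EW^2$. By \eqref{e:block} and \eqref{e:mean},
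\begin{equation}\label{e:appr}
N^{-1/2}\max_{k\le N}|\bar S_k-M_{\lfloor k/n\rfloor}|\prec n^{-\delta/4}.
\end{equation}
By \eqref{e:shift}, \eqref{e:mom} and \eqref{e:mean}, the conditional variance of each increment of $M$ differs from $s_n$ by a term $\prec n^{1-\delta}$. Taking $L^2$ norms, and using $s_n\prec n$, we obtain
$$N^{-1/2}\|\bar S_N\|_2=(s_n/n)^{1/2}+O(n^{-c}).$$
This holds for the same $N$ and all block lengths in $[n,2n]$. So $(s_n/n)^{1/2}$ is a Cauchy sequence, and $s_n/n$ and $N^{-1}E\bar S_N^2$ have a common limit $A(\phi)$.

Take $n=\lceil N^{1/(1+\delta)}\rceil$. All the errors above decay polynomially in every $L^r(P)$, so the Borel--Cantelli lemma applies to their quenched means. Thus in almost every medium, for every fixed $t$, the error in \eqref{e:appr} over $k\le Nt$ tends to $0$ in probability. Likewise, the predictable quadratic variation of $N^{-1/2}M_{\lfloor Nt/n\rfloor}$ tends to $A(\phi)t$, and the sum of the fourth moments of its increments, which is $\prec n^{-\delta}$, tends to $0$. The functional central limit theorem for martingales proves (ii). The vector case follows by polarization, since $M$ is linear in $\phi$.
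\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:lln}$]
If $(\B_\ell)$ fails for all $2d$ choices of $\ell$, Lemma \ref{l:cone} gives $Z_n/n\to0$ almost surely, and we take $v=0$.

Otherwise Theorem \ref{t:add} applies. Let $\phi\ge0$ be a bounded function of the row. With $\lambda\equiv1/n$ and $\nu=\delta_0$, we have $ES_T(\phi)=\sum_x\Ee[G^\omega(x)\phi(\omega_x)]$ and $\sum_xG^\omega(x)=n$. By Lemma \ref{l:infl}, $G^\omega(x)$ is within a factor $K$ of $G^{\omega^x}(x)$, which is independent of $\omega_x$. So
\begin{equation}\label{e:mu}
K^{-1}\Ee\phi(\omega_0)\le n^{-1}ES_T(\phi)\le K\Ee\phi(\omega_0).
\end{equation}
The middle term tends to $\bar\phi$. The linear functional $\phi\mapsto\bar\phi$ on functions of the row is therefore integration against a probability $\mu$ with the stated density bounds.

Theorem \ref{t:add}(i) and the Borel--Cantelli lemma give $S_n(\phi)/n\to\mu(\phi)$ almost surely. Finally, $Z_n-S_n(b)$ is a martingale whose increments are bounded in $L^p$. Hence $Z_n/n\to v:=\mu(b)$ almost surely. In both cases $X_t/t$ has the same limit as $Z_n/n$.
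\end{proof}

\section{Homogenization: jump scalings and critical cases}\label{s:jump}

Suppose $v\ne0$. By Lemma \ref{l:cone}, $(\B_\ell)$ holds for some $\ell$, so Theorem \ref{t:add} is available. Let $\bar X$ be the compound Poisson process with L\'evy measure $\bar k\Pi$. The next theorem treats the stable and critical regimes together, including all slowly varying corrections.

\begin{theorem}\label{t:jump}
Assume $v\ne0$. Let $a_n/\sqrt n\to\infty$, and suppose that $(\bar X_n-nv)/a_n$ converges in law to $\Xi_1$, where $\Xi$ is a L\'evy process. Then for $\Pp$-almost every $\omega$, the process $((X_{nt}-ntv)/a_n)_{t\ge0}$ converges weakly under $P^\omega$ to $\Xi$.
\end{theorem}

\begin{proof}
Fix a bounded continuous truncation function $h$ with $h(y)=y$ for $|y|\le1$. For a function $f$ on $\R^d$ put
$$f_n(\omega_0)=n\sum_zf\big((z-v)/a_n\big)\,\omega_0(z).$$
Let $\mathcal C$ consist of the products $h_ih_j$ and a countable convergence-determining class of non-negative bounded continuous functions vanishing near $0$.

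Write $\bar X_t=\bar Z_{\mathcal N_t}$, where $\bar Z$ is the random walk with step law $\int\omega_0\,d\mu$. Since $\mathcal N_n-n=o(a_n)$ in probability, the compound Poisson variables $(\bar Z_{\mathcal N_n}-v\mathcal N_n)/a_n$ converge to $\Xi_1$. Convergence of infinitely divisible laws is equivalent to convergence of their characteristics \cite[Theorem VII.2.9]{JS}. Thus $\mu(h_n)$ and $\mu(f_n)$, $f\in\mathcal C$, converge to the drift, the modified second characteristic and the corresponding L\'evy measure integrals of $\Xi$.

By the convergence theorem for dependent triangular arrays \cite[Theorem VIII.2.29]{JS}, the process $(Z_{\lfloor nt\rfloor}-\lfloor nt\rfloor v)/a_n$ converges to $\Xi$ under $P^\omega$, provided that for each $t$ and each $f\in\mathcal C\cup\{h\}$,
\begin{equation}\label{e:char}
\frac1n\max_{k\le nt}|S_k(f_n)-k\mu(f_n)|\to0\quad\text{and}\quad\frac1{n^2}\sum_{k<nt}|h_n(\omega_{Z_k})|^2\to0
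\end{equation}
in $P^\omega$-probability. For $f\in\mathcal C$ the functions $f_n$ are uniformly bounded, by \eqref{e:K} and the convergence just noted. For them, \eqref{e:char} holds almost surely by Theorem \ref{t:add}(i) and the Borel--Cantelli lemma.

For $f=h$, {\bf(A2)} gives
$$n^{-1}h_n=a_n^{-1}(b-v+r_n),\qquad\|r_n\|_\infty\le Ca_n^{1-p}.$$
So the second sum in \eqref{e:char} is $O(n/a_n^2)$. By Theorem \ref{t:add}(i), $\max_{k\le nt}|S_k(r_n)-k\mu(r_n)|=o(\sqrt n)$ almost surely. By Theorem \ref{t:add}(ii), $n^{-1/2}\max_{k\le nt}|S_k(b)-kv|$ is tight in almost every medium. This proves \eqref{e:char}.

Finally, $\mathcal N_{nt}/n\to t$ and $(\mathcal N_{nt}-nt)/a_n\to0$ locally uniformly in probability. The convergence therefore passes from $Z$ to $X$.
\end{proof}

\section{Homogenization: diffusive scaling}\label{s:diff}

\begin{theorem}\label{t:diff}
Assume $v\ne0$ and $\sum_z|z|^2\Pi(z)<\infty$. There is a deterministic positive definite matrix $A$ such that, for $\Pp$-almost every $\omega$, the process $(n^{-1/2}(X_{nt}-ntv))_{t\ge0}$ converges weakly under $P^\omega$ to Brownian motion with covariance $A$.
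\end{theorem}

\begin{proof}
(1) For $R\in\mathbb N$ let
$$\phi_R(\omega_0,z)=z\I_{\{|z|\le R\}}+\sum_{|y|>R}y\,\omega_0(y).$$
This function is bounded. The difference $Z_n-S_n(\phi_R)$ is a quenched martingale with second moment at most $\e_Rn$, where $\e_R\to0$ is deterministic. It follows that $\bar\phi_R=v$, and that $A(\phi_R)$ converges to a matrix $A_0$. By Theorem \ref{t:add}(ii) and Doob's inequality, letting first $n$ and then $R$ tend to infinity, $n^{-1/2}(Z_{\lfloor nt\rfloor}-ntv)$ converges in almost every medium to Brownian motion with covariance $A_0$. Since $\mathcal N$ is independent of $Z$, the assertion for $X$ holds with $A=A_0+v\otimes v$.

(2) Choose $\ell$ with $v\cdot\ell>0$. By Lemma \ref{l:cone}, \eqref{e:u} holds for all $n$ with a fixed $\e$. By the renewal theorem, the irreducible bridges then have total weight one and finite mean length. Given any sequence of $j$ irreducible bridges, the probability that the walk begins with them and never goes below their final level is $\beta$ times the product of their weights. These events are disjoint for fixed $j$. Hence, conditionally on $D=\infty$, the path is an i.i.d.\ sequence of irreducible bridges.

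Suppose $\xi\cdot A\xi=0$. Then $\xi\cdot v=0$, and $n^{-1/2}\max_{k\le Cn}|\xi\cdot Z_k|\to0$ in probability for every $C$. So the sum of the displacements of the first $n$ bridges in direction $\xi$ is $o(\sqrt n)$ in probability. For an i.i.d.\ sum this forces the summand to vanish almost surely. But $\ell$ and $\ell+e$, for every unit lattice vector $e\perp\ell$, are possible displacements. Therefore $\xi=0$.
\end{proof}

\section{Conditions for non-zero velocity}\label{s:vel}

The following criterion is analogous to the effective criteria of \cite{Sz,BDR} for nearest-neighbour walks. It asks only that one event have probability at least $n^{-c_0}$.

\begin{theorem}\label{t:crit}
For each unit lattice vector $\ell$, we have $v\cdot\ell>0$ if and only if $(\B_\ell)$ holds. For fixed $\Pi$ and $\kappa$, the set of laws of $k(0,\cdot)$ for which $v\ne0$ is open under weak convergence on $[\kappa,\kappa^{-1}]^{\Z^d\setminus\{0\}}$.
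\end{theorem}

\begin{proof}
Necessity is Lemma \ref{l:cone}. Under $(\B_\ell)$, Theorem \ref{t:add}(i) and \eqref{e:mart} give $E|Z_n-nv|\le Cn^{1-c}$. By \eqref{e:fast} this forces $v\cdot\ell>0$.

If $v\cdot\ell>0$, Lemma \ref{l:cone} gives $(\B_\ell)$ with strict inequality for some $n$. The probability in that condition is a sum, over paths of length $n$, of products of moments of $\omega_0$. It is thus lower semicontinuous in the law, and $c_0,n_0,\Lambda_p$ do not depend on the law.
\end{proof}

\begin{theorem}\label{t:dense}
For every model satisfying {\bf(A1)}--{\bf(A3)}, there are finitely supported deterministic measures $\mathsf m$ on $\Z^d\setminus\{0\}$, with $\sum_z|z|\mathsf m(z)$ arbitrarily small, such that the process with jump rates $k(x,z)\Pi(z)+\mathsf m(z)$ has non-zero velocity.
\end{theorem}

The new rates satisfy {\bf(A1)}--{\bf(A3)} with the measure $\Pi+\mathsf m$ and the same $\kappa$. So Theorems \ref{t:jump} and \ref{t:diff} apply to them, and the tail of the jump measure is unchanged.

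\begin{proof}
Normalize so that $\kappa^{-1}\sum_z\Pi(z)\le1/4$. Fix $\eta\in(0,1)$, let $N$ be large, and put $L=\lceil\eta N\rceil$. Let $\zeta$ correspond to $\lambda\equiv1/N$. Choose $\ell\in\{\pm e_1\}$ so that $EY_\zeta\ge0$ for the original walk. Let $\nu$ be uniform on $\{z:\ell\cdot z\ge L,\ |z|_\infty\le2L\}$, and let $\mathsf m=\nu/(N-1)$. The first moment of $\mathsf m$ is at most $C_d\eta$. After a linear time change, the new skeleton has rows $(1-N^{-1})\omega_x+N^{-1}\nu$.

(1) Apply Proposition \ref{p:conc} to the original walk with
$$\sigma=\lfloor N^{7/6}\rfloor,\qquad h=\tfrac12\big(1+\sin S_\zeta(\psi)\big),\qquad\psi=\theta\,\ell\cdot b/N,$$
where $\theta>0$ is a small constant. Here $\|g\|_3^3\le\|g\|_\infty^2\|g\|_1\le\sigma^3L^{-2d}\le C_\eta N^{-1/2}$, and $P_\nu(\zeta>\sigma)\to0$. Moreover
$$E^\omega_\nu S_\zeta(\psi)=\theta N^{-1}E^\omega_\nu[Y_\zeta-Y_0],\qquad E^\omega_\nu|S_\zeta(\psi)|^3\le C\theta^3 .$$
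If $\theta$ is small in terms of $\eta$, we conclude that, with $\Pp$-probability at least $1-e^{-N^c}$,
\begin{equation}\label{e:cycle}
E^\omega_\nu[Y_\zeta-Y_0]\ge-(C\theta^2+o(1))N\ge-L/2 .
\end{equation}
Let $n\ge N$ be a fixed power of $N$, rounded up. With probability at least $1/2$, \eqref{e:cycle} holds for all $\tau_x\omega$ with $|x|\le n^3$. Fix such a medium.

(2) A \emph{cycle} of the new walk is a $\nu$-step together with the ordinary steps that precede the next $\nu$-step. The number of these ordinary steps has the law of $\zeta$. By \eqref{e:cycle}, $\hat Y_k=Y_k-\eta k/4$ has mean increment at least $\eta N/4$ over a cycle started in the ball of radius $n^3$. The sum $V$ of $1+|\Delta_k|$ over a cycle satisfies $E^\omega V^p\le CN^p$, by \eqref{e:V} for the original walk. Let $(M_j)$ be the martingale part of $\hat Y$ along cycles. By \eqref{e:mart} on dyadic ranges of $j$,
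$$P^\omega\big(|M_j|+V_{j+1}\ge(H+\eta j/4)N\text{ for some }j\ge0\big)\le C\sum_{i\ge0}\frac{2^i}{(H+\eta2^i)^p}\le\frac14$$
for a large constant $H$ independent of $N$.

(3) Let $J=\lceil2H/\eta\rceil$. With probability $N^{-J-1}$ the first $J+1$ steps are $\nu$-steps. Each of the first $J$ raises $\hat Y$ by at least $\eta N/2$, and we let the last one begin the first cycle. By Markov's inequality, the first $n$ cycles then start in the ball of radius $n^3$ with probability at least $3/4$. So the annealed probability for the new walk that $Y_k\ge\eta k/4$ for all $k\le n$ is at least $N^{-J-1}/4$.

For the new model, $\Lambda_1$ is bounded and the lower bounds in {\bf(A2)} and {\bf(A3)} hold uniformly in $N$. Hence $c_0$ and $n_0$ can be chosen independently of $N$, while $\Lambda_p\le CN$. With $n=\lceil N^{(J+2)/c_0}\rceil$ and $N$ large, $(\B_\ell)$ holds. Theorem \ref{t:crit} completes the proof.
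\end{proof}

\begin{remark}
The bounds \eqref{e:mu} do not use $(\B_\ell)$, and $Z_n/n\to v$ in $L^1$. So $v\ne0$ whenever $\Ee(\xi\cdot b(\omega_0))^+>K^2\,\Ee(\xi\cdot b(\omega_0))^-$ for some $\xi\in\R^d$. This is an explicit condition of Kalikow's type \cite{Ka}, and it allows local drifts in all directions.
\end{remark}

\section{Examples and comments}\label{s:ex}

\subsection{Examples}
\begin{proof}[Proof of Example $\ref{ex}$]
Assumptions {\bf(A2)} and {\bf(A3)} hold, so Theorem \ref{t:lln} applies. Part (iii) is Theorem \ref{t:diff}. If $\alpha\le2$, bounded convergence shows that $\bar k_\infty$ is continuous and that $\bar k(z)-\bar k_\infty(z/|z|)\to0$.

For $\alpha<2$, the measures $n\,(\bar k\Pi)(n^{1/\alpha}\,\cdot\,)$ converge away from the origin to the stated L\'evy measure. So $\bar X$ is in the corresponding stable domain of attraction. For $\alpha=2$ and $a_n=\sqrt{n\log n}$, we have $n\sum_{|z|>\e a_n}|z|\Pi(z)=o(a_n)$ for each $\e>0$, and
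$$\frac n{a_n^2}\sum_{|z|\le a_n}z\otimes z\,\bar k(z)\Pi(z)\to\frac12\int_{\mathbb S^{d-1}}\theta\otimes\theta\,\bar k_\infty(\theta)\,d\theta .$$
So $(\bar X_n-nv)/a_n$ has the stated Gaussian limit. In both cases Theorem \ref{t:jump} applies.
\end{proof}

\begin{example}
Let $d\ge3$ and $\alpha>1$. Let $\Pi$ charge the unit vectors, let $\Pi(je_1)=j^{-1-\alpha}$ for $j\ge2$, and let $\Pi$ vanish elsewhere. Assume {\bf(A1)} and $v\ne0$, and suppose that $k_\infty=\lim_jk(0,je_1)$ exists almost surely. The same argument gives the following quenched limits. For $\alpha<2$ the limit is the centered stable process on the first axis with L\'evy measure $\mu(k_\infty)r^{-1-\alpha}\I_{\{r>0\}}dr$. For $\alpha=2$ it is Brownian motion with the degenerate covariance $\frac12\mu(k_\infty)\,e_1\otimes e_1$. For $\alpha>2$ it is a non-degenerate Brownian motion in $\R^d$.
\end{example}

\subsection{Comments on the assumptions}
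When $v=0$ we prove only the law of large numbers. This case includes media whose law is invariant under $x\mapsto-x$. We also do not treat $d=1$, tails with $\alpha\ge2$ in the plane, jumps without a first moment, or continuous space. The restrictions on $d$ and on planar tails come from the requirement $s>1/2$, which makes the half-space Green function cube summable. Note also that openness in Theorem \ref{t:crit} and density in Theorem \ref{t:dense} refer to different classes of perturbations.

\end{document}
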